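# Mass range and spectral index of the light inflaton model in a metastable Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Z$_2$ symmetric inflaton with a Higgs portal can drive inflation while the electroweak (EW) vacuum remains metastable. We show that this model is governed by one ratio of couplings, which is fixed by the inflaton mass $m_\chi$ and mixing angle $\theta_{\rm m}$ and cannot exceed the Higgs self-coupling. This removes two boundaries of the known parameter space: the allowed masses continue beyond $m_h$ to at least 10 TeV, and flatness of the inflaton potential excludes no mixing angle. The same ratio fixes the loop correction to the spectral index. At one loop and first order in slow roll we derive $n_s<0.969$ throughout the model, independently of the reheating temperature. A shift of $n_s$ above $10^{-3}$ requires $m_\chi\lesssim20$ GeV and $|\theta_{\rm m}|\gtrsim0.9\,m_\chi/m_h$. We also give the mixing angle above which Higgs decays damp the resonance that threatens the vacuum during preheating.

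## I. INTRODUCTION

For the central values of the Higgs and top quark masses, the Higgs self-coupling of the Standard Model (SM) turns negative well below the Planck scale [1, 2]. A model of inflation must then explain how the Universe stayed in the EW vacuum. A positive coupling to the inflaton does this by making the Higgs field heavy during inflation [3].

Bezrukov and Keats [4] built this mechanism into the light inflaton model [5, 6]. They found a viable region with $O(10^{-3})\ {\rm GeV}\le m_\chi\le m_h$ and $\theta_{\rm m}^2=O(10^{-11}-10^{-2})$. Its boundaries come from reheating, nucleosynthesis, Higgs measurements and an order-of-magnitude limit on radiative corrections to the inflaton potential.

Those corrections have since become important. Cosmic microwave background (CMB) data give $n_s=0.9682\pm0.0032$ and $r<0.034$, and adding DESI data moves the index to $0.9728\pm0.0029$ [7]. The tree-level prediction is close to $0.965$. A running self-coupling is known to raise it [8–10], and the latest study of the light inflaton [11] reaches the higher values by treating the rate of running as a free parameter. Separately, Kost, Shin and Terada [12] showed that preheating in a quartic potential can destroy the metastable vacuum unless Higgs decays damp the resonance.

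In this article we express the rate of running through $m_\chi$ and $\theta_{\rm m}$, bound it, and derive the resulting ceiling on $n_s$. We also show that the region of [4] has a heavy branch. The ratio of couplings involved is familiar as the singlet threshold correction to the Higgs self-coupling [13]. Heavy inflatons that mix with the Higgs boson have been studied for the opposite sign of the portal [14] and in other inflationary settings [15].

Section II solves the scalar sector and section III bounds its running. Section IV derives the constraints, section V reduces them to simple formulas, and section VI presents the allowed region.

## II. THE MODEL

We write the potential of [4] for the inflaton $X$ and the Higgs doublet $\Phi$ as

$$V=\frac{\beta_X}{4}X^4+2\alpha X^2\Phi^\dagger\Phi+\lambda(\Phi^\dagger\Phi)^2-\frac{\mu_X^2}{2}X^2-\mu_\Phi^2\Phi^\dagger\Phi . \tag{1}$$

As in [4], we take $\alpha>0$ and a coupling $\xi X^2R/2$ to metric gravity with $0<\xi\le1$. Inflation proceeds along $\Phi=0$. The coupling $\beta$ of [4] is related to ours by $\beta_X=\beta+4\alpha^2/\lambda$. The distinction matters, because along $\Phi=0$ the CMB amplitude measures $\beta_X$.

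The expectation values $v=246$ GeV and $v_X$ satisfy

$$\mu_\Phi^2=\lambda v^2+2\alpha v_X^2,\qquad \mu_X^2=\beta_Xv_X^2+2\alpha v^2 . \tag{2}$$

Let $s=\sin\theta_{\rm m}$ and $c=\cos\theta_{\rm m}$. Equating the Hessian of (1) to the rotated diagonal mass matrix gives

$$2\lambda v^2=m_h^2c^2+m_\chi^2s^2,\quad 2\beta_Xv_X^2=m_h^2s^2+m_\chi^2c^2,\quad 4\alpha vv_X=(m_\chi^2-m_h^2)sc . \tag{3}$$

Define $x=m_\chi^2/m_h^2$ and $\lambda_{\rm SM}=m_h^2/2v^2=0.129$. Dividing the square of the third relation by the second eliminates $v_X$:

$$\kappa\equiv\frac{4\alpha^2}{\beta_X}=\lambda_{\rm SM}\,\frac{s^2c^2(1-x)^2}{s^2+xc^2}. \tag{4}$$

The first relation and the identity $(c^2+xs^2)(s^2+xc^2)-s^2c^2(1-x)^2=x$ then give

$$\lambda=\lambda_{\rm SM}\left[1+s^2(x-1)\right],\qquad \lambda-\kappa=\frac{\lambda_{\rm SM}\,x}{s^2+xc^2}>0 . \tag{5}$$

These formulas are exact at tree level. A laboratory measurement of $m_\chi$ and $\theta_{\rm m}$ therefore determines $\kappa$ with no cosmological input.

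Conversely, Eqs. (2) and (3) supply a potential for any $\beta_X>0$, $m_\chi\neq m_h$ and $sc\neq0$, with the sign of $\theta_{\rm m}$ chosen to make $\alpha$ positive. In [4] the limit $m_\chi\lesssim m_h$ is inferred from $2|\alpha|>\beta$. That inference is valid for $\mu_\Phi=0$, where $m_\chi=m_h\sqrt{\beta/2|\alpha|}$ [6]. In the potential (1), $\mu_\Phi$ is free, so $v_X$ and $m_\chi$ can be raised at fixed $\alpha$ and $\beta_X$.

## III. METASTABILITY OF THE ELECTROWEAK VACUUM

We use the criterion of [2, 4]: the Higgs self-coupling runs negative if $\lambda(m_t)<\lambda_{\rm stab}(m_t)=0.134$. The SM value at that scale is $0.126$, which leaves a margin $\Delta\lambda\simeq0.008$. By (5), metastability is automatic for $m_\chi<m_h$. For $m_\chi>m_h$ it requires

$$s^2<\frac{\Delta\lambda}{\lambda_{\rm SM}}\,\frac{m_h^2}{m_\chi^2-m_h^2}. \tag{6}$$

For $m_\chi>m_t$ the matching is made at the scale $m_\chi$, and $\Delta\lambda$ grows to about $0.01$ at 10 TeV. When $x>1$, Eqs. (4) and (5) give $\kappa=(\lambda-\lambda_{\rm SM})\,c^2(x-1)/(s^2+xc^2)<\lambda-\lambda_{\rm SM}$. Hence

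$$\kappa<\lambda_{\rm SM}\quad(m_\chi<m_h),\qquad \kappa<\Delta\lambda\quad(m_\chi>m_h). \tag{7}$$

Below we use only $\kappa<0.134$, which leaves room for matching corrections of a few per cent.

To carry this bound to the inflationary scale, set $t=\ln(\mu/m_t)$. Dropping terms of relative order $\alpha$ and $\beta_X$, the one-loop equations are

$$\frac{d\beta_X}{dt}=\frac{2\alpha^2}{\pi^2},\qquad \frac{d\ln\alpha}{dt}=\gamma\equiv\frac{12\lambda+6y_t^2-\frac92g_2^2-\frac32g_Y^2}{16\pi^2}. \tag{8}$$

With $Z(t)=\alpha(t)/\alpha(0)$, the rate of running of the inflaton self-coupling is

$$\delta(t)\equiv\frac{d\ln\beta_X}{dt}=\frac{Z^2(t)}{2\pi^2/\kappa+\int_0^tZ^2\,dt'} . \tag{9}$$

Here and below, $\kappa$ denotes the low-energy value (4). The size of $\beta_X$ has dropped out.

The gauge and Yukawa parts of $Z$ can be integrated. Let $R_i=[1-b_ig_i^2(0)t/8\pi^2]^{-1}$, with $(b_Y,b_2,b_3)=(41/6,-19/6,-7)$. The one-loop equation for $y_t$ gives

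$$Z=Z_0\exp\left(\frac{3}{4\pi^2}\int_0^t\lambda\,dt'\right),\qquad Z_0=\left(1-\frac{9y_t^2(0)F}{16\pi^2}\right)^{-2/3}R_2^{27/38}R_Y^{-9/82}, \tag{10}$$

where $F=\int_0^tR_3^{8/7}R_2^{27/38}R_Y^{-17/82}dt'$. Table I lists the values for $(y_t,g_3,g_2,g_Y)=(0.934,1.167,0.648,0.358)$ at $m_t$.

| $t$ | 0 | 8 | 16 | 24 | 32 |
|---|---|---|---|---|---|
| $F$ | 0 | 5.09 | 7.59 | 9.13 | 10.18 |
| $Z_0$ | 1 | 1.10 | 1.13 | 1.14 | 1.12 |
| $\lambda$, central | 0.126 | 0.04 | 0.005 | −0.01 | −0.014 |
| $\lambda_{\rm stab}$ | 0.134 | 0.05 | 0.02 | 0.006 | 0.001 |

TABLE I. Ingredients of Eq. (10). $F$ is evaluated with Simpson's rule. The last two rows are approximate values of the standard SM running [1, 2].

The factor $Z_0$ peaks at $1.14$. The integral of $\lambda$ is about $0.65$ on the central trajectory and $1.1$ on the stability boundary. Allowing it to reach $1.2$, we have $1\le Z\le1.25$ up to the inflationary scale.

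During inflation the relevant scale is the Higgs mass, $\mu\sim\sqrt{2\alpha}\,X$, so that $28\le t\lesssim34$. Smaller $t$ needs $\alpha\lesssim10^{-8}$, for which $\delta\lesssim10^{-4}$ is negligible. Equation (9) now gives

$$\delta<\frac{1.25^2}{2\pi^2/0.134+28}<\bar\delta\equiv0.009 . \tag{11}$$

For $m_\chi>m_t$ the running starts later, and (7) gives a much smaller value. Finally, $d\ln\delta/dt=2\gamma-\delta$ and $\gamma<0$ for $t\ge28$, so $\delta$ decreases with the field during inflation.

## IV. CONSTRAINTS

### A. Cosmological constraints

#### 1. Inflationary constraints

Ref. [4] imposes $\alpha^2<0.1\beta$ to keep quantum corrections small. In our variables this reads $\kappa<0.76\lambda$. Equation (11) makes the condition unnecessary: $\beta_X$ changes by less than 0.9% per $e$-fold of $X$, even when $\alpha^2/\beta\to\infty$.

We next bound the effect of this running on $n_s$. We set $M_{\rm P}=1$, assume $v_X\ll1$, and define

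$$z=\xi X^2,\quad w=1+z,\quad a=\frac{\xi}{1+6\xi}\le\frac17,\quad b=1-6a,\quad p=z+b,\quad \zeta=\frac{z}{8a}.$$

The Einstein frame potential is $U=\beta_X(\mu)X^4/4w^2$, and the canonical field $\varphi$ obeys $(d\varphi/d\ln X)^2=zp/aw^2$ [6].

Two renormalization prescriptions are in use, $\mu\propto X$ in the Jordan frame and $\mu\propto X/\sqrt w$ in the Einstein frame [9]. We cover both by writing

$$\frac{d\ln U}{d\ln X}=\frac4w+f, \tag{12}$$

with $f=\delta$ or $f=\delta/w$ respectively. All we need is that $0\le f\le\bar\delta$ and that $f$ does not increase with $X$. With $N$ the number of $e$-foldings before the end of inflation, the slow-roll equations become

$$\epsilon=\frac{a(4+fw)^2}{2zp},\qquad \frac{dz}{dN}=\frac{2aw(4+fw)}{p},\qquad 1-n_s=2\epsilon-\frac{d\ln\epsilon}{dN}. \tag{13}$$

**The tilt at a given field value.** Since $df/dz\le0$, Eq. (13) implies

$$1-n_s\ge\frac{a(4+fw)^2}{zp}+\frac{2aw(4+fw)(z+p)}{zp^2}-\frac{4awf}{p}, \tag{14}$$

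with equality for constant $f$. The part of the last two terms proportional to $f$ is $2awf\,[w(z+p)-2zp]/zp^2$. It is non-negative because $w\ge p\ge z$. We may therefore set $f=0$ on the right of (14). Substituting $w=p+6a$ and $p=8a\zeta+b$ gives

$$1-n_s\ge\frac1\zeta\left[2+\frac{1+18a}{p}-\frac{6ab}{p^2}\right]=\frac1\zeta\left[2+\frac3\zeta+\frac bp\left(1-\frac3\zeta-\frac{6a}{p}\right)\right].$$

As $6a/p\le3/4\zeta$, the round bracket is positive for $\zeta>15/4$, which holds at horizon exit. Thus

$$1-n_s\ge\frac2\zeta+\frac3{\zeta^2}. \tag{15}$$

**The $e$-foldings produced.** Inflation ends at $\epsilon=1$, where

$$\zeta_e\,[1+a(8\zeta_e-6)]=(1+fw_e/4)^2 .$$

This gives $\zeta_e<1.02$ for all $\xi$. It also gives $z_e>0.46$ for $\xi\ge0.1$, and $\zeta_e>0.88$ for $\xi<0.1$.

From (13), $d\zeta/dN\le(1+3/4\zeta)(A+B\zeta)$, with $A=1+\bar\delta/4$ and $B=2a\bar\delta$. Integrating from $\zeta=1.02$, we find

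$$N\ge\frac{1}{A-3B/4}\left[\frac AB\ln\frac{A+B\zeta}{A+1.02B}-\frac34\ln\frac{\zeta+3/4}{1.77}\right]. \tag{16}$$

**The $e$-foldings available.** The potential is nowhere steeper than quartic, apart from the negligible logarithm. After inflation the energy density therefore falls no faster than that of radiation. For the pivot scale $0.05\ {\rm Mpc}^{-1}$ and $g_*=106.75$, the standard matching condition [16] is

$$N\le61.10+\frac14\ln\frac{U_*^2}{\rho_e},\qquad\rho_e=\frac32U_e .$$

A matter-like stage or an entropy release only lowers $N$. Inserting $U_*=\frac32\pi^2A_sr$, with $A_s=2.1\times10^{-9}$ and $r<0.034$, and integrating (12), we obtain

$$N<55.84+\frac14\ln\frac{U_*}{U_e},\qquad \frac{U_*}{U_e}\le\left(\frac{z\,w_e}{z_e\,w}\right)^2\left(\frac{\zeta}{\zeta_e}\right)^{\bar\delta/2}. \tag{17}$$

**Comparison.** Take $\zeta=65.5$.

- For $0.1\le\xi\le1$ we have $B\le2\bar\delta/7$, and (16) gives $N>56.7$. But $z_e>0.46$ implies $U_*/U_e<10.3$, so (17) gives $N<56.5$.
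- For $\xi<0.1$ we have $B<\bar\delta/8$, and (16) gives $N>59.3$. But $U_*/U_e<(\zeta/0.88)^{2+\bar\delta/2}$, so (17) gives $N<58.1$.

Both cases are contradictory. The conflict grows at larger $\zeta$, because the right side of (16) increases faster than that of (17). It also survives reheating as late as $g_*=10.75$, which adds $0.19$ to (17). Hence $\zeta<65.5$ at horizon exit, and (15) yields $1-n_s>0.0312$, so that

$$\boxed{\,n_s<0.969\,} \tag{18}$$

Terms of higher order in slow roll are of order $\ln N/N^2\sim10^{-3}$. The dependence on the SM inputs is weaker: doubling our allowance for $\int\lambda\,dt$ raises the bound by about $5\times10^{-4}$.

#### 2. Reheating and nucleosynthesis constraints

We adopt two conditions from [4]. Reheating above the EW scale through $\chi\chi\to hh$ is estimated there to require

$$\alpha>\alpha_{\min}\simeq1.6\times10^{-9}\left(\beta_X/10^{-12}\right)^{3/7}. \tag{19}$$

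In addition, the inflaton lifetime must be shorter than about one second.

On the heavy branch, the vertex $4\alpha v_X\chi\Phi^\dagger\Phi$ opens a further channel. For $m_\chi\gg m_h$ its rate is

$$\Gamma_\chi=\frac{(4\alpha v_X)^2}{8\pi m_\chi}=\frac{\kappa\,m_\chi}{4\pi}. \tag{20}$$

For $\kappa>10^{-5}$ and $m_\chi\le10$ TeV, this exceeds the Hubble rate at $T=m_\chi$ by more than $10^7$. Heavy inflatons therefore neither delay reheating nor survive until nucleosynthesis.

### B. Particle physics constraints

For comparison with [4] we keep its signal strength limit $|\theta_{\rm m}|<0.14$. Direct and astrophysical limits on a Higgs-mixed scalar [11, 17] apply in addition.

We will also need the standard cubic couplings of the singlet model [18]. Using (3) and dropping terms of order $1/v_X$, the cubic part of (1) in the mass basis is

$$V_3=\frac{1}{2v}\,(c\tilde h+s\tilde\chi)^2\,(m_h^2c\,\tilde h+m_\chi^2s\,\tilde\chi).$$

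The trilinear Higgs coupling is thus $c^3$ times its SM value. For $m_\chi\ll m_h$ and $s^2\gg10^{-4}$,

$$\Gamma_{h\to\chi\chi}\simeq\frac{s^4m_h^3}{32\pi v^2},\qquad {\rm BR}(h\to\chi\chi)\simeq80\,s^4 . \tag{21}$$

### C. Stability constraints

#### 1. Inflation

Let $q=2\alpha/\beta_X$, evaluated at the high scale. The portal gives the Higgs field a mass with $m_{\rm eff}^2/H^2=12qw/X^2>12q\xi$. This exceeds 800 in the region found below, so inflationary Higgs fluctuations are strongly suppressed [3, 4].

#### 2. Preheating and reheating

Ref. [4] argues that Higgs self-scattering stops the resonance because $\lambda\gg\alpha$. At the scales of preheating, however, $\lambda$ is negative for central SM parameters, and self-interaction then destabilises the vacuum. Protection comes from decays into top quarks, which make the stable region contiguous at large $q$ [12]. The mechanism and the existence of this threshold are results of [12]. We derive an explicit form here so as to translate it into a mixing angle.

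In rescaled conformal time $\tau$, each Higgs mode obeys [19]

$$\phi_k''+\left[k^2+q\,{\rm cn}^2(\tau,1/\sqrt2)\right]\phi_k=0 .$$

For $q\gg1$ the evolution is adiabatic except near the zeros of cn. Each zero acts as a Bogoliubov transformation that would create $\nu_k=e^{-\pi k^2/k_*^2}$ particles from the vacuum, where $k_*^2=\sqrt{q/2}$ [19].

Let $\Sigma$ be the covariance matrix of the two quadratures of the mode, normalised to the identity in the vacuum. Adiabatic evolution only rotates $\Sigma$. A zero crossing multiplies its largest eigenvalue $\sigma$ by at most

$$G_k=\left(\sqrt{1+\nu_k}+\sqrt{\nu_k}\right)^2\le(1+\sqrt2)^2 .$$

Between crossings the Higgs decays at the rate $3y_t^2m_{\rm eff}/16\pi$. This sends $\Sigma\to e^{-D}\Sigma+(1-e^{-D})\mathbb 1$, where

$$D=\frac{3y_t^2\sqrt q}{16\pi}\int_{\rm half\ period}|{\rm cn}\,\tau|\,d\tau=\frac{3y_t^2\sqrt q}{16\sqrt2}.$$

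Just after successive crossings we then have $\sigma_{j+1}\le G_k(e^{-D}\sigma_j+1-e^{-D})$. If $G_ke^{-D}<1$, induction from the vacuum and $2n_k+1\le\sigma$ give

$$n_k\le\frac{G_k-1}{2(1-G_ke^{-D})} \tag{22}$$

for any number of oscillations and any phases. Time dilation reduces $D$ appreciably only for $k^2\sim q$, where $\nu_k$ is exponentially small. The resonance is therefore damped for

$$q>q_c=\left[\frac{32\sqrt2\,\ln(1+\sqrt2)}{3y_t^2}\right]^2\simeq4.4\times10^3\left(\frac{0.2}{y_t^2}\right)^2. \tag{23}$$

At $q=2q_c$, for example, $n_k<5$. We then estimate the negative mass term $6|\lambda|\langle\phi^2\rangle$ to be about $10^{-2}k_*^2$, too small to matter. Below $q_c$, survival depends on the precise couplings and occurs in disjoint islands [12].

The heavy branch needs one more check. The Higgs mass term is negative when $|X|<v_X$, and this must not remove the potential barrier. For $\alpha>0$,

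$$V(X,h)-V(X,0)\ge-\tfrac12\mu_\Phi^2h^2+\tfrac14\lambda(h)h^4,\qquad \mu_\Phi^2\simeq\frac{m_\chi^2}{2}\sqrt{\frac{\kappa}{\beta_X}} .$$

With $\kappa<0.01$, $m_\chi\le10$ TeV and $\beta_X\ge1.4\times10^{-12}$ (Table II), we have $\mu_\Phi\lesssim2\times10^6$ GeV. At $h=10^8$ GeV, where $\lambda\gtrsim0.01$, the quartic term is about ten times the quadratic one or more. The barrier therefore persists. Since $\lambda>\lambda_{\rm SM}$ on this branch, the thermal stability condition $\lambda(m_t)>0.120$ of [4] also holds.

## V. ANALYTICAL APPROXIMATIONS

For central SM parameters, Table I gives $Z^2\simeq1.4$ and $\int Z^2dt\simeq44$ at the inflationary scale. Equation (9) becomes

$$\delta\simeq\frac{\kappa}{14+31\kappa}, \tag{24}$$

whose largest value is $0.007$.

In the Jordan frame prescription with constant $\delta$, Eq. (13) integrates to

$$N=\left(\frac1{2a\delta}+\frac34\right)\ln\frac{4+\delta w}{4+\delta w_e}-\frac34\ln\frac{w}{w_e}. \tag{25}$$

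For $z\gg1$ we find $1-n_s\simeq4a\delta/(e^{2a\delta N}-1)\simeq2/N-2a\delta$. The shift from the tree-level index is then fixed by $\xi$ and laboratory quantities:

$$\Delta n_s\simeq\frac{2\xi}{1+6\xi}\;\frac{\kappa(m_\chi,\theta_{\rm m})}{14+31\,\kappa(m_\chi,\theta_{\rm m})}. \tag{26}$$

In the Einstein frame prescription $4+fw$ is nearly constant and the shift is negligible. Equation (26) is thus the larger of the two possible shifts.

Since $q^2\beta_X\simeq Z^2\kappa$, the damping condition (23) reads

$$\kappa\gtrsim\kappa_{\min}\simeq1.4\times10^7\,\beta_X . \tag{27}$$

Lines of constant $\kappa$ in the mass–mixing plane follow from (4) and (5):

$$s^2c^2=\frac{\kappa}{\lambda-\kappa}\,\frac{m_h^2m_\chi^2}{(m_h^2-m_\chi^2)^2}. \tag{28}$$

## VI. RESULTS

Table II gives the inflationary predictions. They follow from Eqs. (13), (14) and (25), with radiation-like expansion after inflation. The limit on $r$ requires $\xi\gtrsim0.016$.

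| $\xi$ | $\delta$ | $w$ | $N$ | $\beta_X$ | $n_s$ | $r$ |
|---|---|---|---|---|---|---|
| 0.016 | 0 | 7.93 | 56.9 | $1.4\times10^{-12}$ | 0.9636 | 0.034 |
| 0.1 | 0 | 30.6 | 56.1 | $1.2\times10^{-11}$ | 0.9651 | 0.0089 |
| 0.1 | 0.007 | 31.5 | 56.1 | $1.2\times10^{-11}$ | 0.9659 | 0.0094 |
| 1 | 0 | 68.6 | 55.6 | $5.1\times10^{-10}$ | 0.9653 | 0.0040 |
| 1 | 0.007 | 72.9 | 55.7 | $5.7\times10^{-10}$ | 0.9672 | 0.0045 |

TABLE II. Predictions at horizon exit, without running and with the largest running allowed by (24).

For $0.016\lesssim\xi\le1$ and $m_\chi\le10$ TeV, the constraints of sections III and IV are met when

$$\kappa(m_\chi,\theta_{\rm m})\gtrsim\kappa_{\min},\qquad s^2(x-1)\lesssim0.06,\qquad|\theta_{\rm m}|<0.14,\qquad\Gamma_\chi^{-1}\lesssim1\ {\rm s}, \tag{29}$$

subject to the direct and astrophysical limits. The reheating condition does not appear, because (27) implies it (Table III). The lower edge of the region with a damped resonance lies above the reheating boundary of [4] by a factor between 2 and about 1700 in $\theta_{\rm m}^2$.

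| $\xi$ | $\kappa$ at $\alpha=\alpha_{\min}$ | $\kappa_{\min}$ | lowest $\theta_{\rm m}^2$ for $m_\chi\ll m_h$ |
|---|---|---|---|
| 0.016 | $1\times10^{-5}$ | $2\times10^{-5}$ | $1\times10^{-8}\,(m_\chi/{\rm GeV})^2$ |
| 0.1 | $7\times10^{-6}$ | $1.7\times10^{-4}$ | $8\times10^{-8}\,(m_\chi/{\rm GeV})^2$ |
| 1 | $4\times10^{-6}$ | $7\times10^{-3}$ | $4\times10^{-6}\,(m_\chi/{\rm GeV})^2$ |

TABLE III. The reheating boundary (19) and the damping boundary (27).

**The heavy branch.** For $m_\chi\gg m_h$, the region (29) is the band

$$1.5\times10^{-4}\,\frac{\beta_X}{1.4\times10^{-12}}\;\lesssim\;\theta_{\rm m}^2\,\frac{m_\chi^2}{m_h^2}\;\lesssim\;0.06 . \tag{30}$$

As an example, take $m_\chi=1$ TeV, $s^2=1.25\times10^{-4}$ and $\xi=0.1$. Equation (3) gives

$$v_X=2.0\times10^8\ {\rm GeV},\qquad\alpha=5.5\times10^{-8},\qquad\lambda-\lambda_{\rm SM}=1.0\times10^{-3}.$$

This point has $\alpha=12\,\alpha_{\min}$, $2\alpha\gg\beta$ and $\alpha^2/\beta=2.5\times10^{-4}$, so it passes the conditions imposed in [4]. It also has $q\simeq2.5\,q_c$.

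**The spectral index.** The model agrees with the CMB value $0.9682\pm0.0032$. It cannot reach the central value $0.9728$ obtained with DESI, which at $\xi=1$ would need $\delta\simeq0.03$, more than three times the bound (11). The Higgs loop can reduce that discrepancy from $2.6\sigma$ to $1.9\sigma$. In a metastable Universe, fits of the kind made in [10, 11] with $\delta\gtrsim0.01$ need fields or operators beyond (1).

By (26), a shift $\Delta n_s>10^{-3}$ requires $\kappa\gtrsim0.055$. This excludes the heavy branch. With (4) and $|\theta_{\rm m}|<0.14$ it implies

$$|\theta_{\rm m}|\gtrsim0.9\,\frac{m_\chi}{m_h},\qquad m_\chi\lesssim20\ {\rm GeV}. \tag{31}$$

Rare meson decays exclude such mixing over most of the range 0.05–4.5 GeV [17]. In the interval 5–20 GeV it corresponds to $\theta_{\rm m}^2\gtrsim10^{-3}$ and, by (21), to ${\rm BR}(h\to\chi\chi)\gtrsim10^{-4}$.

## VII. DISCUSSION AND CONCLUSION

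The ratio $\kappa=4\alpha^2/\beta_X$ sets the mixing of the two scalars, the running of the inflaton self-coupling and, at a given $\xi$, the damping of the preheating resonance. Positivity of the scalar masses keeps $\kappa$ below $\lambda$, and metastability keeps $\lambda$ small. Together these facts bound the quantum corrections to inflation.

The results rest on different assumptions. The bounds (11) and (18) use tree-level matching, one-loop running and first-order slow roll along $\Phi=0$. They assume no additional Planck-suppressed operators and no large Higgs coupling to curvature. They do not depend on the treatment of preheating.

The region (29) is less firmly established. It inherits the reheating estimate of [4], and the assumption that a small Z$_2$ breaking term removes domain walls. The bound (22) covers the stage of coherent oscillations and neglects the back-reaction of the decay products. We have not proved stability after the inflaton fragments. The damping condition is sufficient to stop the resonance, and viable islands can exist below it. Likewise, 10 TeV is the mass up to which we checked the barrier, and the band may continue further.

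One further effect may matter at the largest mixing angles. The potential has a stationary point at $X=0$ and $h^2=\mu_\Phi^2/\lambda$, where $\partial_X^2V=-\beta_Xv_X^2(1-\kappa/\lambda)$. It is a saddle at tree level, but the running of $\lambda$ can turn it into a second minimum for $\kappa\gtrsim0.04$. We have not studied its cosmology. It can only remove points, so it cannot weaken (18) or (31).

In summary, the model admits inflatons at least eighty times heavier than the limit found in [4], and needs no separate flatness condition. It predicts $n_s<0.969$, up to slow-roll corrections of order $10^{-3}$. A confirmed value near $0.973$ would exclude it for every inflaton mass and mixing angle.
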